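\documentclass[10pt]{elsarticle}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\charac}{char}

\begin{document}
\begin{frontmatter}

\title{Linkage of Quaternion Algebras under Odd Degree Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finite set of quaternion division algebras can acquire a common maximal subfield over an extension of odd degree without having one over the base field. In characteristics $0$ and $2$, every odd integer $d\geq 3$ occurs as the least odd degree in which this happens.
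For cubic extensions we find the exact number of algebras needed: linkage of four quaternion algebras descends over every field, whereas linkage of five does not, already over $\mathbb{Q}(x,y)$.
We also show that descent fails over $\mathbb{C}(x,y)$.
\end{abstract}

\end{frontmatter}

\section{Introduction}

A set of quaternion algebras over a field $F$ is called linked when a single field extension of $F$ of degree at most $2$ splits all its members. For division algebras this means that they have a maximal subfield in common. The set is called tight when every class in the subgroup it generates in $Br(F)$ has index at most $2$. Linked sets are tight, and much of the work on linkage looks for conditions under which a tight set is linked.

The known conditions do not change under extensions of odd degree. Two algebras are linked when their Albert form is isotropic, so by Springer's theorem a pair that is linked over an odd degree extension of $F$ is linked over $F$. For a tight triple with $\charac(F)\neq 2$, linkage is detected by the torsion in $CH^2$ of the product of the three conics \cite{Sivatski}, or by the homology of a complex in Galois cohomology \cite{Peyre,QT}. In any characteristic, linkage of three division algebras amounts to a common zero of two quadratic forms. It therefore descends along odd degree extensions, by the theorems of Amer--Brumer and Springer \cite[17.14 and 18.5]{EKM}. For a tight set $S$ of any size there is the invariant $\Sigma_S$ of \cite{CGV}, the sum of the norm forms over the group generated by $S$. Being a Witt class, it also obeys Springer's theorem.

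To our knowledge, it has remained open whether linkage of four or more quaternion algebras descends along odd degree extensions. This is an instance, for products of conics, of Totaro's question \cite[Question 0.2]{Totaro} whether a homogeneous variety with a zero-cycle of degree $d$ has a closed point of degree dividing $d$. The counterexamples to that question in \cite{GS} are Weil transfers of objects defined over a proper extension of the base field, and do not decide this instance. Over iterated Laurent series fields with algebraically closed residue field of characteristic $0$, descent holds by \cite{ORS}.

In this paper we prove that linkage does not descend. For every odd $d\geq 3$ we construct, in characteristics $2$ and $0$, a finite set that is linked over an extension of degree $d$ and over no extension of smaller odd degree (Section \ref{SecOdd}). For $d=3$ we give five explicit algebras over $\mathbb{Q}(x,y)$, and a larger example over $\mathbb{C}(x,y)$ (Section \ref{SecFive}). In the last section we show that five is best possible: over any field, four quaternion algebras that are linked over a cubic extension are linked. We do not settle the case of four algebras in degree $5$ or more, and we have no counterexample in odd characteristic.

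Our method resembles that of \cite[Section 4]{CDL}. There, an arbitrary $3$-fold Pfister form is built into a tight triple, obtained by altering slots by squares in characteristic $2$, in such a way that linkage of the triple forces the form to be hyperbolic. We build a polynomial into a tight set in the same spirit, so that linkage forces the polynomial to have a root. The invariant $\Sigma_S$, which recovers the form in \cite{CDL}, cannot see such a root, and we find it in a residue field instead. The use of dyadic valuations against linkage is due to Chapman and Tignol \cite{CT}, and our control of separable subfields through their traces is close to \cite{Chapman}. The sets considered in \cite{CT} remain unlinked over all odd degree extensions.

\section{Quaternion Algebras and Valuations}

Let $F$ be a field. For general reference on quadratic forms and quaternion algebras see \cite{EKM}. We say that a set of quaternion $F$-algebras is linked over $L$ if it is linked after scalar extension to $L$.

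Let $\phi=\alpha X^2+\mu XY+\beta Y^2$ be a binary form with $\mu^2\neq 4\alpha\beta$. Its Clifford algebra
$$Q(\phi)=F\langle e,f : e^2=\alpha,\ f^2=\beta,\ ef+fe=\mu\rangle$$
is a quaternion algebra. The element $ef-fe$ anticommutes with $e$ and $f$, and its square is $\mu^2-4\alpha\beta$. For $u=r+Xe+Yf+Zef$ we have
\begin{equation}\label{trnorm}
\Trd(u)=2r+\mu Z,\qquad \Nrd(u)=r^2+\mu rZ+\alpha\beta Z^2-\phi(X,Y).
\end{equation}

A quadratic field extension splits a quaternion algebra if and only if it embeds in it. Hence the members of a linked set contain noncentral elements with a common reduced trace and a common reduced norm. (If all members are split, take idempotents of rank one.) Conversely, if each member contains a noncentral element whose square is a fixed $a\in F$, then $F(\sqrt a)$ splits them all.

When $\charac(F)=2$ we write $[w,\alpha)$ for the algebra with generators $i,j$ and relations $i^2+i=w$, $j^2=\alpha$, $ji=(i+1)j$. We write $F^2$ for the subfield of squares, and call $\alpha,\beta$ $2$-independent if $1,\alpha,\beta,\alpha\beta$ are linearly independent over $F^2$.

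The next three lemmas are well known.

\begin{lem}\label{slots}
Let $\charac(F)=2$ and $Q=[w,\alpha)$.
\begin{enumerate}
\item[$(1)$] For $c\in F\setminus F^2$, the field $F(\sqrt c)$ splits $Q$ if and only if $w=r^2+r+\alpha x^2+\alpha cy^2$ for some $r,x,y\in F$.
\item[$(2)$] If $b\in F$ and a root of $T^2+T+b$ generates a splitting field of $Q$, then $b=w+r^2+r+\alpha(x^2+xy+wy^2)$ for some $r,x,y\in F$.
\end{enumerate}
\end{lem}

\begin{proof}
A field $K$ splits $Q$ if and only if $w=r^2+r+\alpha z^2$ for some $r,z\in K$. For $K=F(\sqrt c)$ we have $K^2=F^2+cF^2\subseteq F$, so such an equation forces $r\in F$. This gives $(1)$. In $(2)$ the algebra $Q$ contains an element of trace $1$ and norm $b$, and the elements of trace $1$ are the $i+r+(x+yi)j$.
\end{proof}

\begin{lem}\label{special}
Let $\cO$ be a valuation ring of $F$ with residue field $\kappa$, and let $S$ be a set of Azumaya $\cO$-algebras of rank $4$. If $S$ is linked over $F$, then it is linked over $\kappa$. The converse holds if $\cO$ is a complete discrete valuation ring.
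\end{lem}

\begin{proof}
The associated conics are smooth and proper over $\cO$. Their points over a finite extension $K$ specialize to points over the residue field of an extension of $\cO$ to $K$, and this field has degree at most $[K:F]$ over $\kappa$. For the converse, a quadratic extension of $\kappa$ is the residue field of a quadratic extension of $F$, and points lift by Hensel's lemma.
\end{proof}

A field $F$ of characteristic $2$ is the residue field of a complete discrete valuation ring of characteristic $0$ \cite[Theorem 29.1]{Matsumura}. Let $\tilde F$ be the field of fractions of this ring. A set $S$ of quaternion $F$-algebras lifts to a set $\tilde S$ of Azumaya algebras over the ring. By Lemma \ref{special}, for a finite extension $E$ of $\tilde F$ with residue field $\overline E$,
\begin{equation}\label{lift}
\tilde S \text{ is linked over } E \iff S \text{ is linked over } \overline E.
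\end{equation}
Here $[\overline E:F]$ divides $[E:\tilde F]$, and every finite separable extension of $F$ occurs as $\overline E$ with equality of degrees.

\begin{lem}\label{values}
Let $v$ be a valuation on $F$ with residue characteristic $2$, and let $\alpha,\beta$ be units with $2$-independent residues. Then the form
$$N(x_0,x_1,x_2,x_3)=x_0^2+\alpha x_1^2+\beta x_2^2+\alpha\beta x_3^2$$
satisfies $v(N(x))=2\min_i v(x_i)$.
\end{lem}

\begin{proof}
The residue form is anisotropic.
\end{proof}

\section{Extensions of Arbitrary Odd Degree}\label{SecOdd}

In this section we first build a polynomial into an infinite set of quaternion algebras, and then pass to a finite subset. All fields have characteristic $2$, except in Corollary \ref{charzero}.

Let $E$ be a field, $\alpha\in E\setminus E^2$ and $c\in E\setminus E^2(\alpha)$. Put $V_c=E^2\oplus\alpha E^2\oplus\alpha cE^2$ and consider the following version of the Cartier operator:
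$$C:V_c\rightarrow E,\qquad C(r^2+\alpha x^2+\alpha cy^2)=r.$$
It is additive and $C(t^2u)=tC(u)$. By Lemma \ref{slots} $(1)$, the field $E(\sqrt c)$ splits $[w,\alpha)$ if and only if $w$ lies in the group $A_c=\{u+Cu : u\in V_c\}$. We say that $C^jw$ is defined if $w,Cw,\dots,C^{j-1}w$ all lie in $V_c$.

\begin{lem}\label{cartier}
Let $w\in E$ and $j\geq 1$.
\begin{enumerate}
\item[$(1)$] If $C^jw$ is defined and equals $0$, then $E(\sqrt c)$ splits $[t^{2^j}w,\alpha)$ for all $t\in E$.
\item[$(2)$] Suppose that $E$ is complete for a discrete absolute value, that $0<|\eps|<1$, and that $E(\sqrt c)$ splits $[\eps^{-2^jn}w,\alpha)$ for all $n\geq 0$. Then $C^jw$ is defined. If moreover $\eps\notin E^2(\alpha,c)$, then $C^jw=0$.
\end{enumerate}
\end{lem}

\begin{proof}
For $u\in V_c$ we have $t^2u\equiv tCu \pmod{A_c}$. Applying this $j$ times gives $(1)$.

In $(2)$ the field $E^2$ is complete. Hence $V_c$ is closed in $E$, and there is $M\geq 1$ with $|Cu|^2\leq M|u|$ for all $u\in V_c$. We claim that if $\eps^{-2n}z\in A_c$ for infinitely many $n\geq 0$, then $z\in V_c$. Write $\eps^{-2n}z=u_n+Cu_n$. If $|u_n|>M$, then $|Cu_n|<|u_n|$ and so $|u_n|=|\eps^{-2n}z|$. Therefore
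$$|z-\eps^{2n}u_n|^2=|\eps|^{4n}|Cu_n|^2\leq M|\eps|^{4n}\max(M,|\eps^{-2n}z|),$$
which tends to $0$. As $\eps^{2n}u_n\in V_c$, the claim follows.

By the claim $w\in V_c$, and then $\eps^{-2^{j-1}n}Cw\in A_c$ for all $n$. Repeating this, we find that $z=C^jw$ is defined and that $\eps^{-n}z\in A_c$ for all $n$. By the claim again, $z$ and $\eps^{-1}z$ both lie in $V_c\subseteq E^2(\alpha,c)$. If $z\neq 0$, this gives $\eps\in E^2(\alpha,c)$.
\end{proof}

Now let $\alpha,\beta$ be $2$-independent in $E$, put $\rho=\beta/\alpha$, and take $c=\alpha X^2+\beta$ with $X\in E$. Then
\begin{equation}\label{CX}
V_c=E^2\oplus\alpha E^2\oplus\alpha\beta E^2,\qquad C(r^2+\alpha x^2+\alpha\beta y^2)=r+\alpha Xy.
\end{equation}
In particular $C(y^2)=y$ and $C(\rho y^2)=Xy$.

\begin{lem}\label{chains}
With this notation, let $b\in E$.
\begin{enumerate}
\item[$(1)$] If $X=Y^{2^i}$ with $Y\in E$, then $C^{i+1}(\rho b^{2^{i+1}})=bY$.
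\item[$(2)$] If $X^2=\tau^{2^j}$ with $\tau\in E$, and $0\leq n<2^j$, then $C^j(b^{2^j}\rho^n)=b\tau^n$.
\end{enumerate}
\end{lem}

\begin{proof}
For $(1)$, we have $C(\rho b^{2^{i+1}})=(bY)^{2^i}$. Statement $(2)$ is trivial for $j=0$. For $j\geq 1$ write $n=2n'+\delta$ with $\delta\in\{0,1\}$. Then $C(b^{2^j}\rho^n)=(b\tau^\delta)^{2^{j-1}}\rho^{n'}$, and we conclude by induction, with $\tau^2$ in place of $\tau$.
\end{proof}

Let $k$ be a perfect field and $F=k(\alpha,\beta,\eps)$ a rational function field in three variables. Fix a nonconstant $g\in k[T]$ with $g(0)\neq 0$, and fix $m$ with $2^m>\deg g$. Let $S_1$ consist of the algebras $[\eps^{-2^jn}w,\alpha)$, where $n\geq 0$ and $(w,j)$ is one of the pairs
\begin{equation}\label{pairs}
\bigl(\rho\alpha^{2^{i+1}},\,i+2\bigr),\qquad \bigl(\rho(\alpha\beta)^{2^{i+1}},\,i+3\bigr),\qquad \bigl(g(\rho),\,m\bigr)\qquad (i\geq 0).
\end{equation}
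The first pair for $i=0$ is $(\alpha\beta,2)$. Define $S_2$ in the same way, with $\alpha$ and $\beta$ interchanged and with $g$ replaced by $T^{\deg g}g(1/T)$. Put $S_g=S_1\cup S_2$.

\begin{lem}\label{rootlinks}
If $\theta$ is a root of $g$, then $S_g$ is linked over $F(\theta)$.
\end{lem}

\begin{proof}
The field $k(\theta)$ is perfect. Take $X=\theta^{1/2}$ and $c=\alpha\theta+\beta$. For $Y\in k(\theta)$ we have $C(\alpha Y)=0$ and $C^2(\alpha\beta Y)=C(\alpha XY^{1/2})=0$. By Lemma \ref{chains} $(1)$, $C^jw=0$ for the first two pairs in \eqref{pairs}. By Lemma \ref{chains} $(2)$, $(C^mg(\rho))^{2^m}=g(X^2)=0$. Hence $F(\theta,\sqrt c)$ splits $S_1$ by Lemma \ref{cartier} $(1)$. By symmetry, $S_2$ is split by adjoining a square root of $\beta\theta^{-1}+\alpha=c/\theta$ to $F(\theta)$, and this gives the same field.
\end{proof}

\begin{prop}\label{linksroot}
Let $E\supseteq F$ be complete for a discrete valuation $v:E^\times\twoheadrightarrow\mathbb{Z}$. Suppose that $v(\eps)$ is positive and odd, and that $\alpha,\beta$ are units with $2$-independent residues. If $S_g$ is linked over $E$, then $g$ has a root in $E$.
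\end{prop}

\begin{proof}
Let $K$ be a splitting field of $S_g$ with $[K:E]\leq 2$. Suppose first that $K/E$ is separable, generated by a root of $T^2+T+b$. Let $s=\eps^{-2n}$ with $n\geq 1$. Lemma \ref{slots} $(2)$ for the algebra $[s^2\alpha\beta,\alpha)\in S_1$ gives
$$b=N(r,x,\alpha sy,s)+r+\alpha xy$$
for some $r,x,y\in E$. Put $h=\max(|r|,|x|,|sy|,|s|)>1$. By Lemma \ref{values} the first term has absolute value $h^2$, whereas $|r|\leq h$ and $|xy|\leq h^2/|s|$. So $|b|=h^2\geq|s|^2$, which fails for large $n$.

Thus $K=E(\sqrt c)$ with $c\notin E^2$. It cannot be both $E(\sqrt\alpha)$ and $E(\sqrt\beta)$. Since $g$ has a root in $E$ exactly when its reciprocal polynomial does, we may assume by symmetry that $c\notin E^2(\alpha)$.

Lemma \ref{cartier} $(2)$ for the pair $(\alpha\beta,2)$ gives $\alpha\beta\in V_c$, that is, $\beta=\alpha X^2+x^2+cy^2$ for some $X,x,y\in E$. Here $y\neq 0$, so without changing $K$ we may take $c=\alpha X^2+\beta$. By Lemma \ref{values}, $\eps\notin E^2(\alpha,\beta)=E^2(\alpha,c)$. Hence $C^jw$ is defined and equals $0$ for every pair in \eqref{pairs}.

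We show that $X$ is a $2^i$-th power for every $i$. Suppose $X=Y^{2^i}$. By Lemma \ref{chains} $(1)$, the first two pairs in \eqref{pairs} give
$$\alpha Y\in V_c,\qquad C(\alpha Y)=0,\qquad \alpha\beta Y\in V_c.$$
By \eqref{CX}, the element $Y$ lies in
$$(E^2+\alpha E^2+\beta E^2)\cap(E^2+\beta E^2+\alpha\beta E^2)=E^2+\beta E^2.$$
Write $Y=r^2+\beta y^2$. Then $0=C(\alpha Y)=\alpha Xy$, so $y=0$ or $Y=0$. In both cases $Y$ is a square, as required.

Lemma \ref{chains} $(2)$ now applies, and gives $g(X^2)=(C^mg(\rho))^{2^m}=0$.
\end{proof}

\begin{thm}\label{odd}
Let $k$ be a perfect field of characteristic $2$ and $k'/k$ an extension of odd degree $d\geq 3$. There is a finite set of quaternion algebras over $F=k(\alpha,\beta,\eps)$ that is linked over $k'(\alpha,\beta,\eps)$ and is not linked over any extension of $F$ of odd degree less than $d$.
\end{thm}

\begin{proof}
Let $g$ be the minimal polynomial of a primitive element of $k'/k$, and enumerate $S_g$ as $Q_1,Q_2,\dots$. By Lemma \ref{rootlinks} it is enough to show that $\{Q_1,\dots,Q_n\}$ has the second property for some $n$. Suppose not. Then for each $n$ there are extensions $F_n/F$ of odd degree less than $d$, and $K_n/F_n$ of degree at most $2$, such that $K_n$ splits $Q_1,\dots,Q_n$. We use a standard ultraproduct argument, as in \cite{BDLD}.

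As $F_n/F$ is separable of odd degree, the $\eps$-adic valuation of $F$ has an extension to $F_n$ whose ramification index $e_n$ and residue degree are odd and less than $d$. In its residue field $\kappa_n$, the elements $\alpha,\beta$ are $2$-independent and $g$ has no root.

Let $F^*$, $K^*$, $\cO^*$ and $\kappa^*$ be the ultraproducts of the $F_n$, the $K_n$, the valuation rings and the $\kappa_n$, for a nonprincipal ultrafilter. Then $[K^*:F^*]\leq 2$ and $K^*$ splits every $Q_i$. The ring $\cO^*$ is a valuation ring with residue field $\kappa^*$, and its maximal ideal is generated by one element $\pi$. As the $e_n$ are bounded, $\eps\cO^*=\pi^e\cO^*$ for an odd integer $e$.

The valuation ring $\cO^*[\pi^{-1}]$ contains $F$. Its residue field $E_0$ is the field of fractions of $\cO^*/\bigcap_i\pi^i\cO^*$, which is a discrete valuation ring with uniformizer $\pi$ and residue field $\kappa^*$. By Lemma \ref{special}, $S_g$ is linked over $E_0$, hence over its completion $E$. The elements $\alpha,\beta$ are $2$-independent in $\kappa^*$, so $g$ has a root in $E$ by Proposition \ref{linksroot}. This root is algebraic over $k\subseteq\cO^*$, hence integral, and it reduces to a root in $\kappa^*$. But $g$ has no root in any $\kappa_n$, a contradiction.
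\end{proof}

\begin{cor}\label{charzero}
For every odd $d\geq 3$ there are a field of characteristic $0$, and a field of characteristic $2$, with a finite set of quaternion algebras that is linked over some extension of degree $d$ and over no extension of smaller odd degree.
\end{cor}

\begin{proof}
Take $k=\mathbb{F}_2$ and $k'=\mathbb{F}_{2^d}$ in Theorem \ref{odd}, and apply \eqref{lift}.
\end{proof}

\section{Five Algebras and a Cubic Extension}\label{SecFive}

The previous section gives no bound on the number of algebras. For $d=3$ we now give an explicit construction, which works in characteristics $0$ and $2$ at once.

Let $F$ be a field with a valuation $v$, value group $\Gamma$, valuation ring $\cO$, maximal ideal $\fm$ and residue field $\kappa$. Fix a nonzero $\eps\in\fm$ and units $\alpha,\beta,\gamma$ such that
\begin{enumerate}
\item[(a)] $2\in\eps^4\cO$;
\item[(b)] $\bar\alpha,\bar\beta$ are $2$-independent in $\kappa$;
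\item[(c)] $\bar\gamma$ is not a cube in $\kappa$.
\end{enumerate}
By (a), signs can be ignored modulo $\eps^4$. Let $L=F(\theta)$ with $\theta^3=\gamma$, and put
$$\mu=\eps^2+(\eps^4-4\alpha\beta)(1+\eps^{-1})^2,\qquad a=\alpha\theta^4+\mu\theta^2+\beta.$$
Then $\mu=\eps^4+2\eps^2(1+\eps)-4\alpha\beta(1+\eps^{-1})^2$ lies in $\eps^4\cO$. The forms
$$\phi_0=\alpha X^2+\mu XY+\beta Y^2,\qquad \phi_*=\alpha X^2+\eps^2XY+\beta Y^2$$
have nonzero discriminant. Indeed, $\alpha\beta$ is not a square in $F$, and in characteristic $2$ we have $\mu=\eps^4$.

Call a pair $\ell=(\ell_1,\ell_2)\in\cO\times\cO$ admissible if $\ell_1$ or $\ell_2$ is a unit. For such a pair put
$$\nu_\ell=\alpha\ell_1^2+\beta\ell_2^2\in\cO^\times,\qquad \psi_\ell=\gamma^{-1}\ell_1X^2+\gamma\ell_2Y^2.$$

\begin{lem}\label{forms}
For each admissible $\ell$ there is a unique binary form $\phi_\ell$ over $F$ with $\phi_\ell(\theta^2+\eps\ell_1\theta,\,1+\eps\ell_2\theta)=a$. It has coefficients in $\cO$ and nonzero discriminant, and
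\begin{equation}\label{congr}
\phi_\ell\equiv\alpha X^2+\beta Y^2+\eps^2\nu_\ell(XY+\eps\psi_\ell)\pmod{\eps^4}.
\end{equation}
\end{lem}

\begin{proof}
Substitute $X=\theta^2+\eps\ell_1\theta$ and $Y=1+\eps\ell_2\theta$. Modulo $\eps$, the elements $X^2,XY,Y^2$ are $\gamma\theta,\theta^2,1$. They are therefore an $\cO$-basis of $\cO[\theta]$, which gives existence, uniqueness and integrality. We have
$$\alpha X^2+\beta Y^2\equiv a+\eps^2\nu_\ell\theta^2\pmod{\eps^4}.$$
Modulo $\eps^2$, we have $XY\equiv\theta^2+\eps(\ell_1\theta+\ell_2\gamma)$ and $\eps\psi_\ell(X,Y)\equiv\eps(\ell_1\theta+\ell_2\gamma)$. So the right side of \eqref{congr} takes the value $a$ modulo $\eps^4$, and \eqref{congr} follows. The discriminant has value $v(\eps^4)$.
\end{proof}

The congruence \eqref{congr} also holds for $\phi_*$, with $\nu_*=1$ and $\psi_*=0$. Write $Q_i=Q(\phi_i)$ and $\Lambda_0=\{(1,0),(0,1),(1,1)\}$. For a finite set $\Lambda\supseteq\Lambda_0$ of admissible pairs, put
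$$S_\Lambda=\{Q_0,Q_*\}\cup\{Q_\ell:\ell\in\Lambda\}.$$

\begin{lem}\label{overL}
The field $L(\sqrt a)$ splits $S_\Lambda$. In particular $S_\Lambda$ is linked over $L$.
\end{lem}

\begin{proof}
The noncentral elements
$$\theta^2e+f,\qquad \theta^2e+f+(1+\eps^{-1})\theta(ef-fe),\qquad (\theta^2+\eps\ell_1\theta)e+(1+\eps\ell_2\theta)f$$
of $Q_0\otimes L$, $Q_*\otimes L$ and $Q_\ell\otimes L$ respectively all have square $a$.
\end{proof}

\begin{prop}\label{third}
Suppose that $S_\Lambda$ is linked over $F$. Then there are $h_1,h_2\in\cO$, not both in $\fm$, and $z_0,z_1,z_2\in\cO$, with the following property. For each $\ell\in\Lambda$ there is a vector $y_\ell\in\cO^4$ with last coordinate $z_0+\ell_1z_1+\ell_2z_2$ such that
$$N(y_\ell)\equiv\eps\nu_\ell(\ell_1h_1+\ell_2h_2)\pmod{\eps\fm}.$$
\end{prop}

\begin{proof}
Choose noncentral elements $u_i=r_i+X_ie+Y_if+Z_ief\in Q_i$ with a common trace and a common norm. After subtracting one scalar from all of them and multiplying all of them by another, we may assume that $r_0=0$, that all coordinates lie in $\cO$, and that some coordinate is a unit. Write $X,Y,Z$ for $X_0,Y_0,Z_0$, and let $i$ range over $\Lambda\cup\{*\}$.

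The middle coefficient $\mu_i$ of $\phi_i$ lies in $\eps^2\cO^\times$. By \eqref{trnorm} the traces give $2r_i+\mu_iZ_i=\mu Z$, so $Z_i\in\eps^2\cO$. The norms then give
$$\alpha X^2+\beta Y^2+\alpha\beta Z^2\equiv r_i^2+\phi_i(X_i,Y_i)\pmod{\eps^4}.$$
By \eqref{congr} this reads
$$N(r_i,X_i-X,Y_i-Y,Z)\equiv\eps^2\nu_i\bigl(X_iY_i+\eps\psi_i(X_i,Y_i)\bigr)\pmod{\eps^4}.$$
By Lemma \ref{values} the four arguments of $N$ lie in $\eps\cO$. In particular $X$ or $Y$ is a unit. Write the vector of arguments as $\eps x_i$, with $x_i=(\zeta_i,\xi_i,\eta_i,z)$. The last coordinate $z=Z/\eps$ does not depend on $i$. Dividing by $\eps^2$, we obtain
\begin{equation}\label{Ei}
N(x_i)\equiv\nu_i(XY+\eps H_i)\pmod{\eps^2},\qquad H_i=X\eta_i+Y\xi_i+\psi_i(X,Y).
\end{equation}

Identify $\cO^4$ with the ring $R=\cO[A,B]/(A^2-\alpha,B^2-\beta)$ by means of the basis $1,A,B,AB$. Since $N(x)\equiv x^2\pmod{2R}$, the form $N$ induces a ring homomorphism $R\rightarrow\cO/2\cO$. It sends $\ell_1A+\ell_2B$ to $\nu_\ell$. Put $y_\ell=x_\ell+(\ell_1A+\ell_2B)x_*$. By \eqref{Ei},
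\begin{equation}\label{yl}
N(y_\ell)\equiv\eps\nu_\ell(H_\ell+H_*)\pmod{\eps^2}.
\end{equation}
With $\tau=\zeta_*$, the last three coordinates of $y_\ell$ are
$$\xi_\ell+\ell_1\tau+\ell_2\beta z,\qquad \eta_\ell+\ell_2\tau+\ell_1\alpha z,\qquad z+\ell_1\eta_*+\ell_2\xi_*.$$
We take $(z_0,z_1,z_2)=(z,\eta_*,\xi_*)$.

By \eqref{yl} and Lemma \ref{values}, all coordinates of $y_\ell$ lie in $\fm$. The last coordinate for the three pairs in $\Lambda_0$ shows that $z,\xi_*,\eta_*\in\fm$. Hence, modulo $\fm$, we have $\xi_\ell\equiv\ell_1\tau$, $\eta_\ell\equiv\ell_2\tau$, $H_*\equiv 0$ and $H_\ell\equiv\ell_1h_1+\ell_2h_2$, where
$$h_1=\tau Y+\gamma^{-1}X^2,\qquad h_2=\tau X+\gamma Y^2.$$
So \eqref{yl} gives the required congruence.

Suppose that $h_1,h_2\in\fm$. If $\bar Y=0$, then $\bar h_1=0$ gives $\bar X=0$, which is impossible. So $\bar Y\neq 0$. By \eqref{Ei} for $i=*$ we have $\bar\tau^2=\bar X\bar Y$. Then $\bar h_2=0$ gives $\bar\gamma\bar Y^3=\bar\tau\bar X\bar Y=\bar\tau^3$, contrary to (c).
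\end{proof}

\begin{thm}\label{five}
If $v(\eps)\notin 2\Gamma$, then the five algebras $Q_0$, $Q_*$, $Q_{(1,0)}$, $Q_{(0,1)}$, $Q_{(1,1)}$ are linked over the cubic extension $L$ but not over $F$.
\end{thm}

\begin{proof}
They are linked over $L$ by Lemma \ref{overL}. If they were linked over $F$, Proposition \ref{third} would give $v(N(y_\ell))=v(\eps)$ for $\ell=(1,0)$ or $\ell=(0,1)$. This contradicts Lemma \ref{values}.
\end{proof}

\begin{cor}\label{examples}
Let $F=\mathbb{Q}(x,y)$, or $F=k(x,y,z)$ with $k$ any field of characteristic $0$ or $2$. Then there are five quaternion $F$-algebras that are linked over $F(\sqrt[3]{y})$ but not over $F$.
\end{cor}

\begin{proof}
In both cases take $\beta=\gamma=y$. On $\mathbb{Q}(x,y)$ use the valuation given by $v(\sum c_{ij}x^iy^j)=\min(4v_2(c_{ij})+i)$, where $v_2$ is the $2$-adic valuation, and take $\eps=x$ and $\alpha=2/x^4$. The value group is $\mathbb{Z}$, and the residue field is the rational function field $\mathbb{F}_2(\bar\alpha,\bar y)$.

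For $k(x,y,z)$, choose a valuation on $k$ whose residue field $\bar k$ has characteristic $2$. Compose its Gauss extension with the $z$-adic valuation of $\bar k(x,y,z)$, and take $\eps=z$ and $\alpha=x$. Then $v(z)$ is the least positive value, $2\in z^4\cO$, and the residue field is $\bar k(x,y)$.
\end{proof}

Over $\mathbb{C}(x)$ all quaternion algebras are split. Over $\mathbb{C}(x,y)$ every three are linked \cite{Becher,CDL}. The dyadic Gauss valuation of $\mathbb{C}(x,y)$ has a divisible value group, so Theorem \ref{five} does not apply to it. We make up for this by using more algebras.

\begin{thm}\label{complex}
Let $k$ be algebraically closed of characteristic $0$ and $F=k(x,y)$. There is a set of at most thirteen quaternion $F$-algebras that is linked over $F(\sqrt[3]{y})$ but not over $F$.
\end{thm}

\begin{proof}
Use the Gauss extension of a dyadic valuation of $k$, with $\alpha=x$, $\beta=\gamma=y$ and $\eps=\delta^2$, where $\delta^8=2$. The elements $1,\bar\alpha,\bar\beta,\bar\alpha\bar\beta$ form a basis of $\kappa$ over $\kappa^2$. Let $\lambda:\kappa\rightarrow\kappa^2$ be the last coordinate.

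Let $W$ be the $11$-dimensional $\kappa^2$-vector space of tuples $(c_0,c_1,c_2,p_1,p_2)$ with $c_i\in\kappa^2$ and $p_i\in\kappa$. Each admissible $\ell$ defines a linear form on $W$,
$$\omega_\ell=\lambda\bigl(\bar\nu_\ell(\bar\ell_1p_1+\bar\ell_2p_2)\bigr)+c_0+c_1\bar\ell_1^{\,2}+c_2\bar\ell_2^{\,2}.$$
These forms have no common zero other than $0$. Indeed, taking $\bar\ell=(s^2t,0)$ with $s,t\in\kappa^\times$, a common zero satisfies
$$s^6t^2\lambda(\bar\alpha tp_1)+s^4t^2c_1+c_0=0.$$
As $\kappa$ is infinite, $c_0=c_1=0$ and $\lambda(\bar\alpha tp_1)=0$ for all $t$, so $p_1=0$. Likewise $c_2=p_2=0$. The three forms with $\ell\in\Lambda_0$ are linearly independent. Hence there is a set $\Lambda\supseteq\Lambda_0$ of eleven admissible pairs whose forms are a basis of the dual of $W$.

Suppose that $S_\Lambda$ is linked over $F$, and apply Proposition \ref{third}. By Lemma \ref{values}, each $y_\ell$ is divisible by $\delta$. The pairs in $\Lambda_0$ then show that $z_0,z_1,z_2\in\delta\cO$. Let $c_i$ be the square of the residue of $z_i/\delta$. Applying $\lambda$ to the residue of $N(y_\ell/\delta)$, we get $\omega_\ell(c_0,c_1,c_2,\bar h_1,\bar h_2)=0$ for all $\ell\in\Lambda$. Hence $\bar h_1=\bar h_2=0$, a contradiction. Lemma \ref{overL} completes the proof.
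\end{proof}

\section{Four Algebras}

We now show that the number five in Theorem \ref{five} cannot be lowered. The tool is the classical expansion of the trace of a product of three quaternions, which goes back to Fricke. It turns the equality of four such traces into three linear equations.

\begin{thm}\label{four}
Let $L/F$ be a cubic extension of fields of any characteristic. If four quaternion $F$-algebras are linked over $L$, then they are linked over $F$.
\end{thm}

\begin{proof}
By \eqref{lift} we may assume that $\charac(F)\neq 2$. We discard the split algebras. The remaining algebras $Q_i$, at most four in number, stay division algebras over $L$. So there are $a\in L^\times$ and pure quaternions $v_i\in Q_i\otimes L$ with $v_i^2=a$.

It is enough to find $c\in F^\times$ that is the square of a pure quaternion in each $Q_i\otimes L$, because by Springer's theorem the same then holds in each $Q_i$. This settles the case $a\in F^\times L^{\times 2}$. It includes the case where $L/F$ is inseparable, since then $a^3\in F$. So assume that $L/F$ is separable and that $a\notin F^\times L^{\times 2}$.

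Let $M$ be the Galois closure of $L/F$. For $s\in L$, write $s_1=s,s_2,s_3$ for its conjugates, and similarly write $v_{i1},v_{i2},v_{i3}\in Q_i\otimes M$ for the conjugates of $v_i$. Choose $\Delta\in M^\times$ on which the Galois group acts by the sign of its action on the three conjugates. Then $\Delta^2\in F$. With $\tr=\frac12\Trd$, put
$$m_i=\tr(v_{i2}v_{i3})\in L,\qquad d_i=\tr(v_{i1}v_{i2}v_{i3}).$$
The trace of a product of three pure quaternions is an alternating trilinear form, so $d_i\in\Delta F$. For $s\in L^\times$, the pure quaternion $w_i(s)=\sum_j v_{ij}/s_j$ lies in $Q_i$, and
\begin{equation}\label{wsquare}
w_i(s)^2=\Tr_{L/F}(a/s^2)+2\Tr_{L/F}(sm_i)/N_{L/F}(s).
\end{equation}
If $m_i$ does not depend on $i$ we are done, since we can choose $s$ with $w_1(s)\neq 0$ and take $c=w_1(s)^2$.

The condition that
$$\Tr_{L/F}(sm_i)+s_0\,d_i/\Delta\quad\text{does not depend on } i$$
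consists of at most three homogeneous linear equations on $(s_0,s)\in F\oplus L$. So it has a nonzero solution. Suppose that $s_0=0$. By \eqref{wsquare}, $w_i(s)^2$ does not depend on $i$, and we are done unless it is $0$. In that case $w_i(s)=0$ for all $i$. Then $v_{i1},v_{i2},v_{i3}$ are linearly dependent, all $d_i$ vanish, and $(1,0)$ is a solution. We may therefore assume that $s_0=1$.

Put $t_j=\Delta s_j$ and
$$g_i=(v_{i3}+t_3)(v_{i1}+t_1)(v_{i2}+t_2)\in Q_i\otimes M.$$
Then
$$\tr(g_i)=t_1t_2t_3+\Delta\Tr_{L/F}(sm_i)+d_i,\qquad \Nrd(g_i)=N_{L/F}(\Delta^2s^2-a).$$
Neither depends on $i$. The first equals $\Delta b$ with $b\in F$. The second is an element $n\in F$, and $n\neq 0$ by our assumption on $a$. Hence the pure quaternions $p_i=g_i-\Delta b$ all have square $c=\Delta^2b^2-n\in F$.

We claim that $p_i\in Q_i\otimes L$. This is clear if $M=L$. Otherwise the nontrivial automorphism $\sigma$ of $M/L$ interchanges the indices $2$ and $3$ and sends $\Delta$ to $-\Delta$. So
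$$\sigma(g_i)=(v_{i2}-t_2)(v_{i1}-t_1)(v_{i3}-t_3)=-\overline{g_i},$$
where the bar is the canonical involution. Thus $p_i=\frac12(g_i+\sigma(g_i))$ is fixed by $\sigma$.

If $c\neq 0$ we are done. If $c=0$, then $p_i=0$, because $Q_i\otimes L$ is a division algebra. So $g_i=\Delta b$ and
$$(v_{i1}+t_1)(v_{i2}+t_2)=\Delta b\,(v_{i3}+t_3)^{-1}.$$
Taking traces gives $\tr(v_{i1}v_{i2})+t_1t_2=\Delta b\,t_3/(t_3^2-a_3)$. Since $\tr(v_{i1}v_{i2})$ is a conjugate of $m_i$, it follows that $m_i$ does not depend on $i$. This case was treated above.
\end{proof}

\begin{cor}
Let $S$ be the set of five algebras in Theorem \ref{five}.
\begin{enumerate}
\item[$(1)$] The set $S$ is tight and is not linked, and all its proper subsets are linked.
\item[$(2)$] If $\charac(F)=2$, then $\Sigma_S=0$.
\item[$(3)$] The product of the five conics has a zero-cycle of degree $2$, but no closed point of degree $1$ or $2$.
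\end{enumerate}
\end{cor}

\begin{proof}
The set $S$ is split by an extension of degree dividing $6$, and also by an extension whose degree is a power of $2$. Together with Theorems \ref{five} and \ref{four}, this gives $(1)$ and $(3)$. In characteristic $2$, the splitting field $L(\sqrt a)$ is inseparable over $L$. So $\Sigma_S$ vanishes over $L$ by \cite[Lemma 3.2 (2)]{CDL}, and over $F$ by Springer's theorem.
\end{proof}

\begin{ques}
Does linkage of four quaternion algebras descend along every extension of odd degree? Does linkage of finite sets fail to descend in odd characteristic?
\end{ques}

Both of our constructions need a valuation with residue characteristic $2$, so the second question calls for a different obstruction.

\end{document}
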